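\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\keywords{Magnetic Schr\"odinger equation; repulsive potentials; vortex rings; variational reduction.}
\subjclass[2020]{35Q55, 35J61, 35A15, 35B34.}

\begin{document}
\title[Ring solutions in a uniform magnetic field]{Infinitely many ring solutions for a nonlinear Schr\"odinger equation with a uniform magnetic field and a nonsymmetric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

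\begin{abstract}
We study the existence and multiplicity of finite energy solutions of
\begin{equation*}
(-i\nabla-A)^{2}u+(\lambda+V(x))u=|u|^{p-1}u \quad \mbox{ in } \R^{2},
\end{equation*}
where $A$ generates a constant magnetic field $B\neq 0$, $\lambda>-|B|$, $p>1$, and $V$ is a bounded potential which decays like a sufficiently high power of $1/|x|$. We prove that there are infinitely many solutions whenever $V\geq 0$. No symmetry is required, and there is no restriction on the size of $V$ or of $B$. This gives a counterpart of the theorem of Bahri and Lions in a uniform magnetic field. Attractive potentials, and a class of potentials which have a sign only near infinity, are also treated. The solutions concentrate on large circles surrounding the origin.
\end{abstract}

\maketitle

\section{Introduction}

We consider the magnetic nonlinear Schr\"odinger equation
\begin{equation}\label{P}
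(-i\nabla-A)^{2}u+(\lambda+V(x))u=|u|^{p-1}u \quad \mbox{ in } \R^{2},
\end{equation}
where $u:\R^{2}\to\C$, $A(x)=\frac{B}{2}(-x_{2},x_{1})$ with $B\neq0$, $\lambda>-|B|$ and $p>1$. The potential $V\in L^{\infty}(\R^{2},\R)$, $V\not\equiv 0$, satisfies the following conditions, with an exponent $M>0$ to be specified:
\begin{compactenum}[$(V_1)$]
\item $\int_{\R^{2}}(1+|x|)^{M}|V(x)|\,dx<\infty$;
\item one of the following holds:
\begin{compactenum}[$(a)$]
\item $V\geq 0$;
\item $V\leq 0$ and the operator $(-i\nabla-A)^{2}+\lambda+V$ is positive definite;
\item $0$ is not an eigenvalue of this operator, $V$ has constant sign outside a ball, and, as $|x|\to\infty$, $V(x)\to0$ and $e^{\e|x|^{2}}|V(x)|\to\infty$ for every $\e>0$.
\end{compactenum}
\end{compactenum}
Solutions of \eqref{P} are standing waves of a self-attracting charged field in a uniform magnetic field, and $V$ describes an impurity. The inequality $\lambda>-|B|$ means that the frequency lies below the lowest Landau level. Our main interest is in the repulsive case $(a)$, where energy is gained by moving away from the impurity and minimization is of no use.

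For $B=0$ and $\lambda>0$, equation \eqref{P} is the planar case of the scalar field equation
\begin{equation}\label{SF}
-\Delta u+(\lambda+V(x))u=|u|^{p-1}u\quad\mbox{ in }\R^{N}.
\end{equation}
Bahri and Li \cite{BLi} and Bahri and Lions \cite{BL} showed that equations of this type have a positive solution however large the repulsive perturbation is, provided that it decays at a suitable exponential rate. Cerami, Devillanova and Solimini \cite{CDS} found infinitely many solutions for a class of slowly decaying attractive potentials. Wei and Yan \cite{WY} constructed infinitely many positive solutions for radial repulsive potentials with algebraic decay. Their symmetry assumption was removed, under various other conditions, in \cite{CPS, DWY, MP} and in the recent preprint \cite{Pre}.

The study of \eqref{P} with $B\neq 0$ goes back to Esteban and Lions \cite{EL}, who obtained ground states by concentration-compactness, as well as symmetric solutions with prescribed angular momentum. Ground states for periodic or bounded fields were considered by Arioli and Szulkin \cite{AS} and by Devillanova and Tintarev \cite{DT}; see \cite{CS, Ku} for the semiclassical regime. Bonheure, Nys and Van Schaftingen \cite{BNV} proved uniqueness, symmetry and Gaussian decay of the ground states when $V=0$ and the field is weak.

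To our knowledge, it has been an open question whether \eqref{P} has even one nontrivial solution for a general $V\geq0$, also when $V$ has compact support. There is a heuristic reason why the two-bump argument of \cite{BLi} does not carry over. Two bumps at distance $d$ on opposite sides of the impurity interact with a strength of about $e^{-|B|d^{2}}$, while the impurity raises the energy of each of them by the much larger amount $e^{-|B|d^{2}/2}$. Arguments with more bumps, as in \cite{BL}, use positivity and the classification of the positive solutions at infinity, and neither is available for complex valued solutions.

The following theorem answers this question for rapidly decaying potentials. We denote by $I_{V}$ the energy functional of \eqref{P}, and we put $R_{\ell}=\sqrt{2\ell/|B|}$.

\begin{thm}\label{thm1}
Let $B\neq0$, $\lambda>-|B|$ and $p>1$. There exists $M=M(\lambda/|B|,p)>0$ such that, if $(V_1)$-$(V_2)$ hold, then \eqref{P} has infinitely many finite energy solutions, with unbounded energies.

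More precisely, for all $\ell$ in an infinite subset of $\mathbb{N}$ there are a solution $v_{\ell}$ and a point $y_{\ell}\in\R^{2}$ such that, as $\ell\to\infty$, we have $R_{\ell}-|y_{\ell}|\to\infty$,
$$
\big\||v_{\ell}|-w(|\cdot-y_{\ell}|-R_{\ell})\big\|_{L^{2}(\R^{2})}\to0
\quad\mbox{ and }\quad
\frac{I_{V}(v_{\ell})}{R_{\ell}}\to\pi\,\frac{p-1}{p+1}\int_{\R}w^{p+1}\,ds,
$$
where $w$ is an even positive ground state of $-w''+(B^{2}s^{2}+\lambda)w=w^{p}$ in $\R$.
\end{thm}

In particular, the theorem covers every bounded $V\geq0$ which decays faster than all powers, hence every exponentially decaying one. The exponent $M$ given by the proof is finite but not explicit. We do not treat slowly decaying potentials, general sign-changing potentials, or dimension three.

Let us outline the proof. For $V=0$ and large $\ell$, equation \eqref{P} has a solution $u_{\ell}=f(r)e^{i\ell\theta}$ concentrated near the circle of radius $R=R_{\ell}$. Its magnetic translates form a critical manifold, and a ring which surrounds the impurity cannot move off to infinity without crossing it. So the energy, restricted to the translates, has a local minimum if $V$ is repulsive and a local maximum if $V$ is attractive.

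To turn this into a solution we must show that, apart from the symmetries, the linearization at $u_{\ell}$ has an inverse bounded by a power of $R$. There are two sources of small eigenvalues. The first consists of the long waves along the ring. We prove that the mode $j$ has stiffness of order $j^{2}(j^{2}-1)R^{-4}$: the factorization is forced by the symmetries, and the constant is positive by a Pohozaev identity. The second consists of resonant modes with $j$ comparable to $R$, which we avoid by discarding some values of $\ell$. Finally, $V$ is not small, so we keep it in the linear part of the equation and use only that its overlap with the ring is small.

Several ingredients are classical. The reduction to a critical manifold follows the scheme of Ambrosetti and Badiale \cite{AB}. Solutions with a one-dimensional radial profile appear in Ambrosetti, Malchiodi and Ni \cite{AMN} and, for vortices of large degree with $B=0$, in Mizumachi \cite{Mi}. The idea of combining accurate expansions with a nonresonant choice of the parameter is due to Malchiodi and Montenegro \cite{MM}; see also del Pino, Kowalczyk and Wei \cite{DKW}. The bordered operators of Sections 3 and 4 are Grushin problems in the sense of \cite{SZ}.

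The paper is arranged as follows. Section 2 contains the notation and some facts on the one-dimensional profile. In Section 3 we construct the rings $u_{\ell}$, and in Section 4 we establish their nondegeneracy. Theorem \ref{thm1} is proved in Section 5.

\section{Preliminaries}

By scaling and complex conjugation we may assume that $B=1$. We write $\langle u,v\rangle=\Re\int_{\R^{2}}u\bar v\,dx$, and $\|\cdot\|_{2}$ for the corresponding norm. Let
$$
X=\{u\in L^{2}(\R^{2},\C):(-i\nabla-A)u\in L^{2}\},\qquad H=(-i\nabla-A)^{2}+\lambda,\qquad \|u\|^{2}=\langle Hu,u\rangle .
$$
We regard $X$ as a real Hilbert space. We recall (see \cite{AHS, EL}) that $H\geq 1+\lambda>0$, that $X$ embeds in $L^{t}$ for all $t\in[2,\infty)$ by the diamagnetic inequality, and that $C_{c}^{\infty}(\R^{2})$ is dense in $X$. Since a point has zero capacity, $C^{\infty}_{c}(\R^{2}\setminus\{0\})$ is dense too. Solutions of \eqref{P} are the critical points of the $C^{2}$ functional
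$$
I_{V}(u)=\frac12\|u\|^{2}+\frac12\int_{\R^{2}}V|u|^{2}dx-\frac1{p+1}\int_{\R^{2}}|u|^{p+1}dx .
$$
We put $N(u)=|u|^{p-1}u$ and $\alpha=\min\{1,p-1\}$.

The magnetic translations $T_{y}u(x)=e^{\frac i2(y_{1}x_{2}-y_{2}x_{1})}u(x-y)$ are isometries of $X$ and of $L^{2}$, and they leave $I_{0}$ invariant. In terms of the skew-symmetric operators
$$
\cK_{0}=i,\qquad \cK_{1}=-\partial_{1}+\tfrac i2x_{2},\qquad \cK_{2}=-\partial_{2}-\tfrac i2x_{1},
$$
we have
\begin{equation}\label{gen}
\partial_{y_{1}}T_{y}=T_{y}\big(\cK_{1}+\tfrac{y_{2}}2\cK_{0}\big),\qquad
\partial_{y_{2}}T_{y}=T_{y}\big(\cK_{2}-\tfrac{y_{1}}2\cK_{0}\big).
\end{equation}

\begin{lem}\label{green}
There is $G\geq0$ such that $e^{|x|^{2}/8}G\in L^{2}(\R^{2})$ and $|H^{-1}g|\leq G*|g|$ for all $g\in L^{2}$.
\end{lem}
\begin{proof}
By Mehler's formula \cite{AHS}, the kernel of $e^{-tH}$ has modulus $k_{t}(x-z)$, where
$$
k_{t}(x)=\frac{e^{-\lambda t}}{4\pi\sinh t}\,e^{-\frac14|x|^{2}\coth t}.
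$$
Take $G=\int_{0}^{\infty}k_{t}\,dt$. Since $\coth t\geq1$, we have $\|e^{|x|^{2}/8}k_{t}\|_{2}\leq Ce^{-\lambda t}(\tanh t)^{1/2}/\sinh t$. This is integrable on $(0,\infty)$ because $\lambda>-1$.
\end{proof}

Let $\G$ be the Fr\'echet space of continuous, scalar or vector valued, functions $g$ on $\R$ such that $\sup e^{\beta s^{2}}|g(s)|<\infty$ for every $\beta<\frac12$. Let $\G^{1}=\{g\in C^{1}:g,g'\in\G\}$.

\begin{lem}\label{decay}
Let $g\in\G$, and let $v\in H^{1}\cap C^{2}(\R,\R^{d})$ satisfy $|-v''+s^{2}v|\leq\Lambda(1+|s|)|v|+|g|$. Then $v\in\G^{1}$, and for $0<\beta<\beta'<\frac12$
$$
|v(s)|+|v'(s)|\leq C(\Lambda,\beta,\beta')\Big(\|v\|_{H^{1}}+\sup_{t\in\R} e^{\beta't^{2}}|g(t)|\Big)e^{-\beta s^{2}}.
$$
\end{lem}
\begin{proof}
Let $P=-\partial_{s}^{2}+s^{2}-\Lambda(1+|s|)$. Kato's inequality \cite{Ka} gives $P|v|\leq|g|$. For $|s|\geq s_{0}(\Lambda,\beta')$ the potential of $P$ is positive and $Pe^{-\beta's^{2}}\geq e^{-\beta's^{2}}$. Since $v$ vanishes at infinity, the maximum principle gives the bound for $|v|$ with exponent $\beta'$. The assumption then bounds $v''$, and we obtain the bound for $v'$ by integrating from infinity.
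\end{proof}

\begin{lem}\label{profile}
There is an even positive solution $w\in\G^{1}$ of $-w''+(s^{2}+\lambda)w=w^{p}$ with the following properties:
\begin{compactenum}[$(i)$]
\item $w(s)\geq c_{\beta}e^{-\beta s^{2}}$, with $c_{\beta}>0$, for every $\beta>\frac12$;
\item $L_{+}=-\partial_{s}^{2}+s^{2}+\lambda-pw^{p-1}$ is invertible, and the kernel of $L_{-}=-\partial_{s}^{2}+s^{2}+\lambda-w^{p-1}$ is $\R w$;
\item $\int_{\R}(w'^{2}-s^{2}w^{2})\,ds=\big(\frac12-\frac1{p+1}\big)\int_{\R}w^{p+1}ds>0$.
\end{compactenum}
\end{lem}
\begin{proof}
We minimize $\int v'^{2}+(s^{2}+\lambda)v^{2}$ under the constraint $\int|v|^{p+1}=1$. By compactness and rearrangement there is an even positive minimizer, and a multiple $w$ of it solves the equation. Lemma \ref{decay} gives $w\in\G^{1}$. For $\beta>\frac12$ and large $|s|$, the function $e^{-\beta s^{2}}$ is a subsolution of $-\partial_{s}^{2}+s^{2}+\lambda$, while $w$ is a supersolution. This gives $(i)$.

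Since $L_{-}w=0$ and $w>0$, we have $\ker L_{-}=\R w$. By minimality $L_{+}\geq0$ on a hyperplane, and $\int wL_{+}w<0$. Hence a nonzero $a\in\ker L_{+}$ would be the second eigenfunction. It would have exactly one zero and, the potential being even, it would be odd. Differentiating the equation of $w$, and computing directly, we find
\begin{equation}\label{ids}
L_{+}w'=-2sw,\qquad L_{-}(s^{2}w)=-2w-4sw'.
\end{equation}
The first identity gives $\int swa\,ds=0$, which is impossible since $sa$ has constant sign. This proves $(ii)$. To get $(iii)$, multiply the equation by $sw'+\frac12w$ and integrate.
\end{proof}

Since $p$ need not be an integer, we will use the following form of Taylor's formula.

\begin{lem}\label{taylor}
Let $\nu>0$, $w_{1},\dots,w_{K}\in\G$ and $F_{h}=w+\sum_{k=1}^{K}h^{k}w_{k}$. Put $Z_{k}=\frac1{k!}\partial_{h}^{k}(F_{h}^{\nu})|_{h=0}$. Then $|Z_{k}|\leq C_{\e}w^{\nu-\e}$ for every $\e>0$, and for small $h>0$
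$$
\Big|(F_{h})_{+}^{\nu}-\sum_{k=0}^{K}h^{k}Z_{k}\Big|\leq Ch^{K+1}w^{\nu/2}\quad\mbox{ in }\R .
$$
\end{lem}
\begin{proof}
By Lemma \ref{profile}-$(i)$, $|w_{k}|\leq C_{\e}w^{1-\e}$ for every $\e>0$. Each $Z_{k}$ is a linear combination of products $w^{\nu-m}w_{k_{1}}\cdots w_{k_{m}}$, so the first claim follows.

Consider first the points where $w^{\nu/4}\geq h^{K+1}$. Taking $\e$ small, we have there $|F_{t}-w|\leq Ch^{1/2}w$ for $0\leq t\leq h$. Hence $|\partial_{t}^{K+1}(F_{t}^{\nu})|\leq Cw^{\nu/2}$, and Taylor's formula applies. At the other points, every term on the left-hand side is bounded by $Cw^{3\nu/4}\leq Ch^{K+1}w^{\nu/2}$.
\end{proof}

\section{Ring solutions of the limit problem}

For a large integer $\ell$ we set
$$
R=\sqrt{2\ell},\qquad h=h_{\ell}=\frac1R,\qquad s=r-R\in(-R,\infty),\qquad d\mu_{h}=(1+hs)\,ds,
$$
where $(r,\theta)$ are polar coordinates, and
$$
\rho_{h}=\frac1{1+hs},\qquad \sigma_{h}=\frac r2-\frac\ell r=\frac s2(1+\rho_{h}),\qquad
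S_{h}=-\partial_{s}^{2}-h\rho_{h}\partial_{s}+\sigma_{h}^{2}+\lambda .
$$
We also allow $h=0$, in which case $s\in\R$, $\rho_{0}=1$ and $\sigma_{0}=s$. On functions $v(s)e^{i(\ell+j)\theta}$, $j\in\mathbb{Z}$, the operator $H$ acts as
\begin{equation}\label{fiber}
H_{h}(q)=-\partial_{s}^{2}-h\rho_{h}\partial_{s}+(\sigma_{h}-q\rho_{h})^{2}+\lambda,\qquad q=jh .
\end{equation}
In particular $H_{h}(jh)\geq1+\lambda$ in $L^{2}(\mu_{h})$, and $S_{h}=H_{h}(0)$.

Let $\Sigma_{h}$ be the completion of the smooth compactly supported functions, with values in $\R$ or $\R^{2}$, for the norm given by $\|v\|_{h}^{2}=\int\big(|v'|^{2}+(1+\sigma_{h}^{2})|v|^{2}\big)d\mu_{h}$. Note that $|s|\leq2|\sigma_{h}|$ and $|s|\rho_{h}\leq2|\sigma_{h}|$. Hence, for $q$ in a bounded set and $h$ small,
\begin{equation}\label{coef}
s^{2}+\rho_{h}^{2}\leq C(1+\sigma_{h}^{2}),\qquad
\tfrac14\sigma_{h}^{2}-C\leq(\sigma_{h}\pm q\rho_{h})^{2}\leq4\sigma_{h}^{2}+C .
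\end{equation}
Consequently
\begin{equation}\label{sup}
\|v\|_{L^{\infty}}^{2}\leq2\int|v'|\,\rho_{h}|v|\,d\mu_{h}\leq C\|v\|_{h}^{2}.
\end{equation}

Let $W_{h}$ be real functions such that $\|W_{h}-w^{p-1}\|_{L^{\infty}(-R,\infty)}\to0$ as $h\to0$, and let $W_{0}=w^{p-1}$. For $q\in\R$ we define
\begin{equation}\label{Lq}
\cL_{h}(q)=\begin{pmatrix}S_{h}+q^{2}\rho_{h}^{2}-pW_{h}&-2q\sigma_{h}\rho_{h}\\-2q\sigma_{h}\rho_{h}&S_{h}+q^{2}\rho_{h}^{2}-W_{h}\end{pmatrix},
\end{equation}
which is symmetric in $L^{2}(\mu_{h})$. Given $e_{1},\dots,e_{n}\in C_{c}^{\infty}(\R,\R^{2})$, with $n\geq0$, we consider the bordered operator
$$
\cM_{h}(q):\Sigma_{h}\times\R^{n}\to\Sigma_{h}^{*}\times\R^{n},\qquad
\cM_{h}(q)(v,c)=\Big(\cL_{h}(q)v-\sum_{m}c_{m}e_{m},\ \Big(\int v\cdot e_{m}\,d\mu_{h}\Big)_{m}\Big).
$$

\begin{lem}\label{stable}
Assume that $\cM_{0}(q)$ is injective for all $q$ in a compact interval $J$. Then, for $h\geq 0$ small and $q\in J$, the operator $\cM_{h}(q)$ is invertible and $\|\cM_{h}(q)^{-1}\|\leq C$.
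\end{lem}
\begin{proof}
By \eqref{coef},
\begin{equation}\label{gard}
\int\cL_{h}(q)v\cdot v\,d\mu_{h}\geq\tfrac14\|v\|_{h}^{2}-C\|v\|_{L^{2}(\mu_{h})}^{2}.
\end{equation}
Since $\Sigma_{h}$ is compactly embedded in $L^{2}(\mu_{h})$, the operator $\cM_{h}(q)$ is Fredholm of index zero. If the lemma fails, there are $h_{k}\to0$, $q_{k}\to q\in J$ and $(v_{k},c_{k})$ such that $\|v_{k}\|_{h_{k}}+|c_{k}|=1$ and $\cM_{h_{k}}(q_{k})(v_{k},c_{k})\to0$. Up to a subsequence, $c_{k}\to c$ and $v_{k}\rightharpoonup v$ in $H^{1}_{loc}(\R)$. Then $v\in\Sigma_{0}$ and $\cM_{0}(q)(v,c)=0$, so $(v,c)=0$. As $\int s^{2}|v_{k}|^{2}d\mu_{h_{k}}\leq C$, we get $\|v_{k}\|_{L^{2}(\mu_{h_{k}})}\to0$. Now \eqref{gard} gives $\|v_{k}\|_{h_{k}}\to0$, a contradiction.
\end{proof}

We will check the assumption of Lemma \ref{stable} in the following way. Let $k_{1},\dots,k_{n}$ be a basis of $\ker\cL_{0}(q_{*})$, and suppose that
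\begin{equation}\label{pair}
\mbox{the matrix }\Big(\int k_{m}\cdot e_{m'}\,ds\Big)_{m,m'}\mbox{ is invertible.}
\end{equation}
If $\cM_{0}(q_{*})(v,c)=0$, then testing with the $k_{m}$ gives $c=0$, and the constraints give $v=0$. So $\cM_{0}(q)$ is invertible for $q=q_{*}$, and hence for $q$ near $q_{*}$.

Fix $\chi\in C_{c}^{\infty}((-\frac12,\frac12),[0,1])$ with $\chi=1$ near $0$. By Lemma \ref{profile}-$(ii)$, condition \eqref{pair} holds for $q_{*}=0$, $n=1$ and $e_{1}=(0,\chi)$. Since $\cL_{h}(0)$ is diagonal, Lemma \ref{stable} with $W_{h}=w^{p-1}$ shows that
\begin{equation}\label{Lplus}
\|(S_{h}-pw^{p-1})^{-1}\|_{\Sigma_{h}^{*}\to\Sigma_{h}}\leq C .
\end{equation}

\begin{prop}\label{ring}
For large $\ell$ there is $f_{h}\in\Sigma_{h}$, $f_{h}\geq0$, such that $u_{\ell}=f_{h}(r-R)e^{i\ell\theta}\in X$ solves $Hu_{\ell}=N(u_{\ell})$ and $\|f_{h}-\chi(h\,\cdot)w\|_{h}\leq Ch$. Moreover, there are bounded continuous functions $W^{(k)}$ on $\R$, with $W^{(0)}=w^{p-1}$, such that for every $K\in\mathbb{N}$, uniformly in $s>-R$ as $h\to0$,
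\begin{gather}
f_{h}^{p-1}=\sum_{k=0}^{K}h^{k}W^{(k)}+O(h^{K+1}),\label{Wexp}\\
f_{h}(s)\leq C_{K}\big(e^{-s^{2}/4}+h^{K}\big),\qquad e^{-s^{2}}\leq C_{K}\big(f_{h}(s)+h^{K}\big).\label{two}
\end{gather}
\end{prop}
\begin{proof}
{\bf Step 1} Approximate solutions. We expand $S_{h}\sim\sum_{k}h^{k}S^{(k)}$. For $k\geq1$, $S^{(k)}$ is a first order operator with polynomial coefficients. On $\{|hs|\leq\frac12\}$, the coefficients of the remainder after order $K$ are $O(h^{K+1}(1+|s|)^{K+3})$.

We look for a formal solution $\sum_{k}h^{k}w_{k}$ of $S_{h}f=f^{p}$, with $w_{0}=w$. Let $Z_{k}$ be as in Lemma \ref{taylor} with $\nu=p$. At order $k\geq1$ the equation reads
$$
L_{+}w_{k}=(Z_{k}-pw^{p-1}w_{k})-\sum_{m=1}^{k}S^{(m)}w_{k-m}.
$$
The right-hand side involves only $w_{0},\dots,w_{k-1}$, and it belongs to $\G$ if these belong to $\G^{1}$. By Lemmas \ref{decay} and \ref{profile}, this determines $w_{k}\in\G^{1}$ inductively. Put $f_{h}^{K}=\chi(hs)\sum_{k=0}^{K}h^{k}w_{k}$. The errors due to the cut-off are smaller than any power of $h$. Hence Lemma \ref{taylor} gives
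\begin{equation}\label{res}
\|S_{h}f_{h}^{K}-(f_{h}^{K})_{+}^{p}\|_{L^{2}(\mu_{h})}\leq C_{K}h^{K+1}.
\end{equation}

{\bf Step 2} The exact solution. Let $\mathcal{T}(f)=f-(S_{h}-pw^{p-1})^{-1}(S_{h}f-f_{+}^{p})$, so that
$$
\mathcal{T}'(f)=p\,(S_{h}-pw^{p-1})^{-1}(f_{+}^{p-1}-w^{p-1}).
$$
By \eqref{sup} and \eqref{Lplus}, there is $\delta>0$ such that, for small $h$, the map $\mathcal{T}$ is $\frac12$-Lipschitz on the ball $\{\|f-f_{h}^{0}\|_{h}\leq\delta\}$. By \eqref{res}, it maps this ball into itself. Let $f_{h}$ be its fixed point. For each $K$, the function $f_{h}^{K}$ lies in the ball when $h$ is small, and therefore
\begin{equation}\label{close}
\|f_{h}-f_{h}^{K}\|_{L^{\infty}}\leq C\|f_{h}-f_{h}^{K}\|_{h}\leq C\|\mathcal{T}(f_{h}^{K})-f_{h}^{K}\|_{h}\leq C_{K}h^{K+1}.
\end{equation}
Testing $S_{h}f_{h}=(f_{h})_{+}^{p}$ with the negative part of $f_{h}$, and using $S_{h}\geq1+\lambda$, we get $f_{h}\geq0$. Thus $u_{\ell}\in X$ solves the equation in $\R^{2}\setminus\{0\}$, and by density in $\R^{2}$.

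{\bf Step 3} Conclusion. The map $t\mapsto t_{+}^{p-1}$ is $\alpha$-H\"older on bounded sets. So \eqref{Wexp} follows from \eqref{close}, applied at an order $K'$ with $\alpha(K'+1)\geq K+1$, and from Lemma \ref{taylor} with $\nu=p-1$. The first bound in \eqref{two} is immediate from \eqref{close}. The second is trivial where $e^{-s^{2}}\leq h^{K}$. At the other points $\chi(hs)=1$ and $|w_{k}|\leq Ch^{-1/2}w$, so that $f_{h}^{K}\geq\frac12w\geq ce^{-s^{2}}$, and we use \eqref{close} again.
\end{proof}

\section{Nondegeneracy result for the limit problem}

From now on $W_{h}=f_{h}^{p-1}$ in \eqref{Lq}. Let $L=H-N'(u_{\ell})$. Every $\phi\in X$ can be written, with real coefficients depending on $s$, as
\begin{equation}\label{four}
\phi=R^{-1/2}e^{i\ell\theta}\Big[a_{0}+ib_{0}+\sum_{j\geq1}\big(a_{j}\cos j\theta+ib_{j}\sin j\theta\big)+\sum_{j\geq1}\big(\tilde a_{j}\sin j\theta-i\tilde b_{j}\cos j\theta\big)\Big].
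\end{equation}
This decomposition is orthogonal, and $\|\phi\|_{2}^{2}$ is comparable, with absolute constants, to the sum of the squared $L^{2}(\mu_{h})$ norms of the coefficients. By \eqref{fiber}, $L$ acts on each pair $(a_{j},b_{j})$ or $(\tilde a_{j},\tilde b_{j})$ as $\cL_{h}(jh)$. By \eqref{coef}, these pairs belong to $\Sigma_{h}$ as long as $jh$ stays in a fixed bounded set.

The symmetries produce the functions $\cK_{0}u_{\ell}=if_{h}e^{i\ell\theta}$ and
\begin{equation}\label{modes}
\begin{aligned}
\cK_{1}u_{\ell}&=e^{i\ell\theta}\Big(-f_{h}'\cos\theta+i\Big(\frac\ell r+\frac r2\Big)f_{h}\sin\theta\Big),\\
\cK_{2}u_{\ell}&=e^{i\ell\theta}\Big(-f_{h}'\sin\theta-i\Big(\frac\ell r+\frac r2\Big)f_{h}\cos\theta\Big).
\end{aligned}
\end{equation}
They belong to $X$. Indeed $u_{\ell}\in H^{3}_{loc}$ by elliptic regularity, and for fixed $\ell$ the functions $f_{h},f_{h}',f_{h}''$ decay exponentially as $r\to\infty$, by comparison, since $\sigma_{h}^{2}\to\infty$. Differentiating the equation of $e^{it}T_{y}u_{\ell}$ with respect to $t$ and $y$, we see that they lie in $\ker L$. We define
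$$
\zeta_{0}=R^{-1/2}\,i\,\chi(r-R)e^{i\ell\theta},\qquad\zeta_{1}=\zeta_{0}\sin\theta,\qquad\zeta_{2}=-\zeta_{0}\cos\theta .
$$
In \eqref{four}, these functions correspond to the vector $(0,\chi)$ in the three pairs with $j\leq1$. Our goal is the following result.

\begin{prop}\label{nondeg}
There are $\gamma=\gamma(\lambda,p)\geq1$ and an infinite set $\cN\subset\mathbb{N}$ such that, for $\ell\in\cN$, the operator
$$
\cB:X\times\R^{3}\to X^{*}\times\R^{3},\qquad\cB(\phi,c)=\Big(L\phi-\sum_{m=0}^{2}c_{m}\zeta_{m},\ (\langle\phi,\zeta_{m}\rangle)_{m}\Big),
$$
is invertible and $\|\cB^{-1}\|\leq R^{\gamma}$.
\end{prop}

In the situation of Lemma \ref{stable}, we define an $n\times n$ matrix $E_{h}(q)$ by
$$
E_{h}(q)d=c,\qquad\mbox{ where }\quad\cM_{h}(q)(v,c)=(0,d).
$$
It is uniformly bounded, and it is singular exactly when $\cL_{h}(q)$ has a nontrivial kernel. If $\cL_{h}(q)v=g$ and $d=(\int v\cdot e_{m}\,d\mu_{h})_{m}$, then $(v,0)=\cM_{h}(q)^{-1}(g,d)$, whence $|E_{h}(q)d|\leq C\|g\|_{L^{2}(\mu_{h})}$. Therefore, with the convention $\det E_{h}(q)=1$ for $n=0$,
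\begin{equation}\label{schur}
|\det E_{h}(q)|\,\|v\|_{h}\leq C\|\cL_{h}(q)v\|_{L^{2}(\mu_{h})}.
\end{equation}

\begin{lem}\label{Eexp}
In the situation of Lemma \ref{stable}, there are smooth matrix functions $E^{(k)}$ on $J$, with $E^{(0)}=E_{0}$ real analytic, such that for every $K$, uniformly in $q\in J$,
$$
E_{h}(q)=\sum_{k=0}^{K}h^{k}E^{(k)}(q)+O(h^{K+1}).
$$
\end{lem}
\begin{proof}
The operator $\cM_{0}(q)$ is a polynomial in $q$, so $E_{0}$ is analytic. By Lemma \ref{decay}, $\cM_{0}(q)^{-1}$ maps $\G\times\R^{n}$ continuously into $\G^{1}\times\R^{n}$, uniformly in $q\in J$. Multiplication by $s$ is continuous on $\G$, so the resolvent identity shows that this map depends smoothly on $q$.

By \eqref{Wexp} we have $\cL_{h}(q)\sim\sum_{k}h^{k}\cL^{(k)}(q)$, with remainders as in Step 1 of Proposition \ref{ring}. For $k\geq1$, $\cL^{(k)}(q)$ is a first order operator, whose coefficients are polynomials in $(s,q)$ plus bounded continuous functions of $s$. Given $d\in\R^{n}$, we define $(v^{(0)},c^{(0)})=\cM_{0}(q)^{-1}(0,d)$ and, for $k\geq1$,
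$$
(v^{(k)},c^{(k)})=-\cM_{0}(q)^{-1}\Big(\sum_{k'=1}^{k}\cL^{(k')}(q)v^{(k-k')},\ \Big(\int s\,v^{(k-1)}\cdot e_{m}\,ds\Big)_{m}\Big).
$$
These are smooth functions of $q$ with values in $\G^{1}\times\R^{n}$, and they are linear in $d$. By construction,
$$
\cM_{h}(q)\Big(\chi(hs)\sum_{k=0}^{K}h^{k}v^{(k)},\ \sum_{k=0}^{K}h^{k}c^{(k)}\Big)=(0,d)+O(h^{K+1}|d|)\quad\mbox{ in }L^{2}(\mu_{h})\times\R^{n}.
$$
Lemma \ref{stable} now gives the claim, with $E^{(k)}(q)d=c^{(k)}$.
\end{proof}

We treat separately the long, the short and the intermediate waves along the ring.

\begin{lem}\label{long}
There is $q_{0}>0$ such that, for $h$ small, $2h\leq q\leq q_{0}$ and $v\in\Sigma_{h}$,
$$
\|v\|_{h}\leq Ch^{-4}\|\cL_{h}(q)v\|_{L^{2}(\mu_{h})}.
$$
\end{lem}
\begin{proof}
We take $n=1$, $e_{1}=(0,\chi)$ and a small interval $J$ centered at $0$. By Lemma \ref{Eexp}, there is a polynomial $P$ of degree at most $4$ such that
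$$
E_{h}(q)=P(q,h)+O\big((|q|+h)^{5}\big).
$$
The map $(a,b)\mapsto(-a,b)$ conjugates $\cL_{h}(q)$ to $\cL_{h}(-q)$ and fixes $e_{1}$. Hence $E_{h}$ is even in $q$, and so are all the $E^{(k)}$ and $P$. Since $\cK_{0}u_{\ell}$ and $\cK_{1}u_{\ell}$ lie in $\ker L$, we have $E_{h}(0)=E_{h}(h)=0$ along the sequence $h=h_{\ell}\to0$. It follows that $P(0,h)\equiv0$ and $P(h,h)\equiv0$. Thus $P$ is divisible by $q^{2}$, $q-h$ and $q+h$, that is,
$$
P(q,h)=\kappa\,q^{2}(q^{2}-h^{2})\quad\mbox{ for some }\kappa\in\R .
$$

We compute $\kappa$ at $h=0$. Let $v_{q}=(-qw',\,w+\frac12q^{2}s^{2}w)$. By \eqref{ids},
$$
\cL_{0}(q)v_{q}=\big(-q^{3}(w'+s^{3}w),\ \tfrac12q^{4}s^{2}w\big).
$$
Since $\int s^{3}ww'\,ds=-\frac32\int s^{2}w^{2}ds$, we obtain
$$
\int\cL_{0}(q)v_{q}\cdot v_{q}\,ds=q^{4}\int(w'^{2}-s^{2}w^{2})\,ds+O(q^{6}).
$$
Let $(v_{q}^{*},E_{0}(q))=\cM_{0}(q)^{-1}(0,1)$ and $d_{q}=\int v_{q}\cdot e_{1}\,ds=\int w\chi\,ds+O(q^{2})$. From $\cM_{0}(q)(v_{q},0)=(O(q^{3}),d_{q})$ we get $v_{q}=d_{q}v_{q}^{*}+O(q^{3})$ in $\Sigma_{0}$. Using $\cL_{0}(q)v_{q}^{*}=E_{0}(q)e_{1}$ and the symmetry of $\cL_{0}(q)$, we find
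$$
d_{q}^{2}E_{0}(q)=\int d_{q}v_{q}^{*}\cdot\cL_{0}(q)v_{q}\,ds=q^{4}\int(w'^{2}-s^{2}w^{2})\,ds+O(q^{6}).
$$
By Lemma \ref{profile}-$(iii)$, $\kappa>0$. For $2h\leq q\leq q_{0}$, with $q_{0}$ small, we conclude that $E_{h}(q)\geq\frac34\kappa q^{4}-Cq^{5}\geq\kappa h^{4}$. It remains to apply \eqref{schur}.
\end{proof}

\begin{lem}\label{short}
There are $Q>q_{0}$ and $c>0$ such that $\cL_{h}(jh)\geq c$ in $L^{2}(\mu_{h})$ for $h>0$ small and all integers $j\geq Q/h$. Likewise, $\cL_{0}(q)\geq c$ for $q\geq Q$.
\end{lem}
\begin{proof}
The quadratic form of $\cL_{h}(q)$ at $(a,b)$ is at least
$$
\frac12\sum_{\pm}\int(a\pm b)\big(H_{h}(\pm q)-pW_{h}\big)(a\pm b)\,d\mu_{h}.
$$
In both cases of the statement, $H_{h}(\pm q)-\lambda$ is bounded from below by $1$, and also by $(\sigma_{h}\mp q\rho_{h})^{2}$. With $\e=\frac12\min\{1,1+\lambda\}$, this gives $H_{h}(\pm q)\geq\e+\e(\sigma_{h}\mp q\rho_{h})^{2}$. Choose $s_{0}$ such that $pW_{h}\leq\e/2$ for $|s|\geq s_{0}$ and $h$ small. Then choose $Q$ such that $\e(\sigma_{h}\mp q\rho_{h})^{2}\geq pW_{h}$ for $|s|\leq s_{0}$ and $q\geq Q$. The claim holds with $c=\e/2$.
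\end{proof}

\begin{lem}\label{middle}
There are $\gamma_{0}\geq0$ and an infinite set $\cN\subset\mathbb{N}$ such that, for $\ell\in\cN$, $v\in\Sigma_{h}$ and all integers $j$ with $q_{0}\leq jh\leq Q$,
$$
\|v\|_{h}\leq Ch^{-\gamma_{0}}\|\cL_{h}(jh)v\|_{L^{2}(\mu_{h})}.
$$
\end{lem}
\begin{proof}
The operators $\cL_{0}(q):\Sigma_{0}\to\Sigma_{0}^{*}$ form a polynomial family of compact perturbations of $S_{0}$, and they are invertible for $q\geq Q$. By the analytic Fredholm theorem, they are invertible outside a discrete set of values of $q$.

Fix $q_{*}\in[q_{0},Q]$. Choose $e_{1},\dots,e_{n}$ close in $L^{2}$ to an orthonormal basis of $\ker\cL_{0}(q_{*})$, so that \eqref{pair} holds. Near $q_{*}$ the function $\det E_{0}$ is analytic and not identically zero. Hence there are an integer $\nu\geq0$ and a compact interval $J\subset(0,\infty)$, with $q_{*}$ in its interior, such that Lemma \ref{stable} applies on $J$ and $|\partial_{q}^{\nu}\det E_{0}|\geq c>0$ on $J$.

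For small $t>0$ let $\cN_{t}=\{\ell:t\leq h_{\ell}\leq2t\}$. This set has at least $\frac14t^{-2}$ elements, and the corresponding numbers $h_{\ell}$ are at mutual distance at least $t^{3}$. We claim that for all $\ell\in\cN_{t}$, with at most $C/t$ exceptions,
\begin{equation}\label{nonres}
|\det E_{h_{\ell}}(jh_{\ell})|\geq c\,t^{2\nu}\quad\mbox{ for all integers }j\mbox{ with }jh_{\ell}\in J .
\end{equation}
If $\nu=0$, this is clear from Lemma \ref{Eexp}, so let $\nu\geq1$. By the same lemma,
$$
\det E_{h}(q)=D(q,h)+O(h^{2\nu+1}),
$$
where $D$ is a polynomial in $h$ with coefficients smooth in $q$, and $D(q,0)=\det E_{0}(q)$. Only integers $j\in[c/t,C/t]$ occur in \eqref{nonres}. For each of them, consider the function $g_{j}(\xi)=D(j\xi,\xi)$ on the interval $\{\xi\in[t,2t]:j\xi\in J\}$. It satisfies
$$
|g_{j}^{(\nu)}(\xi)|=j^{\nu}\,\big|(\partial_{q}^{\nu}\det E_{0})(j\xi)+O(t)\big|\geq c\,t^{-\nu}.
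$$
Suppose that $|g_{j}|<t^{2\nu}$ at $\nu m+1$ of the points $h_{\ell}$, where $m\geq1$. Among these we can select $\nu+1$ points at mutual distance at least $mt^{3}$. The divided difference of $g_{j}$ at the selected points equals $g_{j}^{(\nu)}(\xi)/\nu!$ for some $\xi$. Thus
$$
c\,t^{-\nu}\leq(\nu+1)!\;t^{2\nu}(mt^{3})^{-\nu},
$$
that is, $m\leq C$. So each $j$ excludes a bounded number of values of $\ell$, and at most $C/t$ values are excluded altogether. For the remaining ones $|\det E_{h_{\ell}}(jh_{\ell})|\geq t^{2\nu}-Ct^{2\nu+1}$, which proves \eqref{nonres}.

We now cover $[q_{0},Q]$ by finitely many such intervals $J$, and we let $\gamma_{0}$ be the largest of the numbers $2\nu$. Since $C/t<\frac14t^{-2}$ for small $t$, every such $\cN_{t}$ contains an integer $\ell$ for which \eqref{nonres} holds on all the intervals. The lemma follows from \eqref{schur}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
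Let $\ell\in\cN$ be large and let $\cB(\phi,c)=(g,d)$. Assume first that $g\in L^{2}$, and decompose $\phi$ and $g$ as in \eqref{four}. For the three pairs with $j\leq1$ we use Lemma \ref{stable}, with $e_{1}=(0,\chi)$ and $q\in\{0,h\}$. For $j\geq2$ we use Lemmas \ref{long}, \ref{short} and \ref{middle}. Summing the squares, we get
\begin{equation}\label{L2}
\|\phi\|_{2}+|c|\leq CR^{\gamma_{1}}(\|g\|_{2}+|d|),\qquad\gamma_{1}=\max\{4,\gamma_{0}\}.
\end{equation}
If only $g\in X^{*}$, we apply \eqref{L2} to $\phi-H^{-1}g$, whose right-hand side is $N'(u_{\ell})H^{-1}g\in L^{2}$. Since $\|u_{\ell}\|_{L^{\infty}}$ and $\|\zeta_{m}\|_{2}$ are bounded, \eqref{L2} remains true with $\|g\|_{X^{*}}$ in place of $\|g\|_{2}$. The equation also gives $\|\phi\|\leq C(\|g\|_{X^{*}}+\|\phi\|_{2}+|c|)$. Finally, $N'(u_{\ell}):X\to X^{*}$ is compact, so $\cB$ is Fredholm of index zero. The result follows with $\gamma=\gamma_{1}+1$, after removing finitely many elements from $\cN$.
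\end{proof}

\section{Proof of Theorem \ref{thm1}}

With $\gamma$ given by Proposition \ref{nondeg}, we set
\begin{equation}\label{par}
\tau=\frac{\alpha}{32},\qquad M=\frac{\gamma+1}{\tau},\qquad\eta=R^{-M},\qquad\mbox{ so that }\quad R^{\gamma}\eta^{\tau}=R^{-1}.
\end{equation}
We fix $K\geq M/\alpha$ in \eqref{two}, and we assume $(V_1)$-$(V_2)$. Multiplication by $V\in L^{1}\cap L^{\infty}$ is compact from $X$ to $X^{*}$. Hence, in each case of $(V_2)$, the operator $H_{V}=H+V:X\to X^{*}$ is an isomorphism.

In what follows $\ell\in\cN$ is large. Constants may depend on $V$, but not on $\ell$ or $y$, and the symbols $o(\cdot)$ are uniform in $y$. We write
$$
U_{y}=T_{y}u_{\ell},\qquad\zeta_{m,y}=T_{y}\zeta_{m},\qquad\Phi(y)=\int_{\R^{2}}|V||U_{y}|^{2}dx .
$$
The function $\Phi$ is continuous, and it measures the overlap between the ring and the impurity.

\begin{lem}\label{trap}
We have $\Phi(0)=o(\eta)$. The component $\Omega$ of $\{\Phi<\eta\}$ which contains $0$ is bounded, $\Phi=\eta$ on $\partial\Omega$, and $\min_{y\in\overline\Omega}(R-|y|)\to\infty$ as $\ell\to\infty$.
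\end{lem}
\begin{proof}
By \eqref{two} and $(V_1)$,
$$
\Phi(0)\leq Ch^{2K}\|V\|_{L^{1}}+CR^{-M}\int_{\{|x|\geq R/2\}}|x|^{M}|V|\,dx=o(\eta).
$$
Choose $r_{0}$ such that $\int_{\{|x|<r_{0}\}}|V|>0$, and let $\Lambda>0$. If $||y|-R|\leq\Lambda$, then \eqref{two} gives $|U_{y}|\geq c_{\Lambda}>0$ on $\{|x|<r_{0}\}$ for large $\ell$, so that $\Phi(y)>\eta$. Since $\overline{\Omega}$ is connected and contains $0$, it lies in $\{|y|<R-\Lambda\}$ for large $\ell$.
\end{proof}

The next estimate replaces any smallness assumption on $V$.

\begin{lem}\label{small}
If $\Phi(y)\leq\eta$, $g\in L^{2}$ and $\psi=H^{-1}(Vg)$, then
$$
\big\||U_{y}|^{p-1}\psi\big\|_{2}+\sum_{m=0}^{2}|\langle\psi,\zeta_{m,y}\rangle|\leq C\eta^{\tau}\big\||V|^{1/2}g\big\|_{2}.
$$
\end{lem}
\begin{proof}
Let $d(x)=||x-y|-R|$. By \eqref{two}, the choice of $K$ and the inequality $\frac12d(z)^{2}\leq d(x)^{2}+|x-z|^{2}$,
$$
|U_{y}(x)|^{2(p-1)}\leq C\big(e^{-\alpha d(x)^{2}/4}+\eta\big)\leq C\big(e^{-\alpha d(z)^{2}/8}+\eta\big)e^{|x-z|^{2}/4}.
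$$
By Lemma \ref{green}, the squared Hilbert-Schmidt norm of $|U_{y}|^{p-1}H^{-1}|V|^{1/2}$ is at most
$$
\iint|U_{y}(x)|^{2(p-1)}G(x-z)^{2}|V(z)|\,dxdz\leq C\int|V|e^{-\alpha d^{2}/8}dz+C\eta\leq C\Big(\int|V|e^{-2d^{2}}dz\Big)^{\alpha/16}+C\eta ,
$$
where we used H\"older's inequality for the finite measure $|V|\,dz$. By the second bound in \eqref{two}, $\int|V|e^{-2d^{2}}dz\leq C(\Phi(y)+h^{2K})\leq C\eta$. This gives the estimate for the first term. The other terms are bounded by a multiple of the first one, because $\|\zeta_{m,y}\|_{2}\leq C$ and $|U_{y}|\geq c$ on the support of $\zeta_{m,y}$.
\end{proof}

We correct the ring by the linear response of the impurity, setting
$$
\phi_{y}=-H_{V}^{-1}(VU_{y}),\qquad z_{y}=U_{y}+\phi_{y}.
$$
We also define
\begin{equation}\label{Psi}
\Psi(y)=\|\phi_{y}\|^{2}+\int_{\R^{2}}V|z_{y}|^{2}dx=\int_{\R^{2}}V|U_{y}|^{2}dx-\langle VU_{y},H_{V}^{-1}(VU_{y})\rangle .
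\end{equation}

\begin{lem}\label{reduce}
There is a continuous map $\overline\Omega\ni y\mapsto(v_{y},c(y))\in X\times\R^{3}$, of class $C^{1}$ in $\Omega$, such that
\begin{equation}\label{proj}
I_{V}'(v_{y})=\sum_{m=0}^{2}c_{m}(y)\zeta_{m,y},\qquad\langle v_{y},\zeta_{m,y}\rangle=0\quad(m=0,1,2),
\end{equation}
and
\begin{equation}\label{energy}
\|v_{y}-U_{y}\|\leq C\eta^{1/2},\qquad I_{V}(v_{y})=I_{0}(u_{\ell})+\tfrac12\Psi(y)+o(\eta).
\end{equation}
\end{lem}
\begin{proof}
{\bf Step 1} The linear problem. Let $\cB_{y}$ be the operator $\cB$ with $U_{y},\zeta_{m,y}$ in place of $u_{\ell},\zeta_{m}$. It is conjugate to $\cB$ by $T_{y}$, so $\|\cB_{y}^{-1}\|\leq R^{\gamma}$. Let $\cB_{y}^{V}$ be obtained from $\cB_{y}$ by replacing $H$ with $H_{V}$. The map $\phi\mapsto\tilde\phi=H^{-1}H_{V}\phi$ is a fixed isomorphism of $X$, and $\tilde\phi-\phi=H^{-1}(V\phi)$. Since $H\tilde\phi=H_{V}\phi$, Lemma \ref{small} gives
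$$
\|\cB_{y}^{V}(\phi,c)-\cB_{y}(\tilde\phi,c)\|_{X^{*}\times\R^{3}}\leq C\eta^{\tau}\|\phi\|.
$$
By \eqref{par}, $\cB_{y}^{V}$ is invertible and $\|(\cB_{y}^{V})^{-1}\|\leq CR^{\gamma}$.

{\bf Step 2} The error. We have $\|\phi_{y}\|\leq C\|VU_{y}\|_{2}\leq C\eta^{1/2}$, and hence $\||V|^{1/2}z_{y}\|_{2}\leq C\eta^{1/2}$. As $\phi_{y}=-H^{-1}(Vz_{y})$, Lemma \ref{small} yields
\begin{equation}\label{gain}
\big\||U_{y}|^{p-1}\phi_{y}\big\|_{2}+\sum_{m}|\langle\phi_{y},\zeta_{m,y}\rangle|\leq C\eta^{\frac12+\tau}.
\end{equation}
Define
$$
\mathcal{F}(y,v,c)=\Big(I_{V}'(v)-\sum_{m}c_{m}\zeta_{m,y},\ (\langle v,\zeta_{m,y}\rangle)_{m}\Big),
$$
which is a $C^{1}$ map of all its arguments. Since $H_{V}z_{y}=HU_{y}=N(U_{y})$, we have $I_{V}'(z_{y})=N(U_{y})-N(z_{y})$. This function is bounded pointwise by $C(|U_{y}|^{p-1}|\phi_{y}|+|\phi_{y}|^{p})$. Moreover $\langle U_{y},\zeta_{m,y}\rangle=0$. Therefore
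\begin{equation}\label{err}
\|\mathcal{F}(y,z_{y},0)\|_{X^{*}\times\R^{3}}\leq C\big(\eta^{\frac12+\tau}+\eta^{\frac p2}\big)\leq C\eta^{\frac12+\tau}.
\end{equation}

{\bf Step 3} The nonlinear problem. The functions $U_{y}$ are uniformly bounded, so $|N'(U_{y}+\phi)-N'(U_{y})|\leq C(|\phi|^{\alpha}+|\phi|^{p-1})$ pointwise. By the H\"older and Sobolev inequalities,
$$
\|N'(U_{y}+\phi)-N'(U_{y})\|_{X\to X^{*}}\leq C\|\phi\|^{\alpha}\quad\mbox{ for }\|\phi\|\leq1 .
$$
Hence, on the ball of radius $\eta^{1/2}$ around $(z_{y},0)$, the derivative of $\mathcal{F}(y,\cdot)$ differs from $\cB_{y}^{V}$ by at most $C\eta^{\alpha/2}\leq C\eta^{\tau}$. By Step 1, \eqref{par} and \eqref{err}, the map $\mathrm{Id}-(\cB_{y}^{V})^{-1}\mathcal{F}(y,\cdot)$ is a contraction of this ball. So $\mathcal{F}(y,\cdot)$ has a unique zero $(v_{y},c(y))$ in the ball, and
\begin{equation}\label{corr}
\|v_{y}-z_{y}\|+|c(y)|\leq CR^{\gamma}\eta^{\frac12+\tau}=CR^{-1}\eta^{1/2}.
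\end{equation}
This zero is nondegenerate and interior, and $z_{y}$ is continuous in $y$. The stated regularity follows from the implicit function theorem.

{\bf Step 4} The energy. The second derivative of $I_{V}$ is uniformly bounded on the ball. Thus \eqref{err} and \eqref{corr} give $I_{V}(v_{y})=I_{V}(z_{y})+o(\eta)$. Since $I_{0}'(U_{y})=0$ and $I_{0}(U_{y})=I_{0}(u_{\ell})$,
$$
I_{V}(z_{y})=I_{0}(u_{\ell})+\frac12\Psi(y)+O\Big(\int_{\R^{2}}\big(|U_{y}|^{p-1}|\phi_{y}|^{2}+|\phi_{y}|^{p+1}\big)dx\Big).
$$
By \eqref{gain}, the last term is $O(\eta^{1+\tau}+\eta^{(p+1)/2})=o(\eta)$.
\end{proof}

\begin{lem}\label{natural}
If $y\in\Omega$ is a critical point of $y\mapsto I_{V}(v_{y})$, then $v_{y}$ solves \eqref{P}.
\end{lem}
\begin{proof}
Since $I_{V}$ is invariant under constant phases, $\langle I_{V}'(v_{y}),iv_{y}\rangle=0$. This means that $\sum_{m}c_{m}\langle i\zeta_{m,y},v_{y}\rangle=0$. Differentiating the constraints in \eqref{proj}, we also get, for $k=1,2$,
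$$
0=\partial_{y_{k}}I_{V}(v_{y})=\sum_{m}c_{m}\langle\zeta_{m,y},\partial_{y_{k}}v_{y}\rangle=-\sum_{m}c_{m}\langle\partial_{y_{k}}\zeta_{m,y},v_{y}\rangle .
$$
In view of \eqref{gen}, these three relations amount to
\begin{equation}\label{mult}
\sum_{m=0}^{2}c_{m}\langle\cK_{k}\zeta_{m},T_{y}^{-1}v_{y}\rangle=0\qquad(k=0,1,2).
\end{equation}
We have $\|\cK_{k}\zeta_{m}\|_{2}\leq CR$ and $\|T_{y}^{-1}v_{y}-u_{\ell}\|_{2}\leq C\eta^{1/2}=o(R^{-1})$. So the entries of the matrix in \eqref{mult} are $-\langle\zeta_{m},\cK_{k}u_{\ell}\rangle+o(1)$. By \eqref{modes} and \eqref{two}, the matrix $(\langle\zeta_{m},\cK_{k}u_{\ell}\rangle)$ is diagonal, with diagonal entries at least $cR^{1/2}$. Hence $c(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\epsilon=1$ in case $(a)$, let $\epsilon=-1$ in case $(b)$, and let $\epsilon$ be the sign of $V$ near infinity in case $(c)$. We claim that
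\begin{equation}\label{sign}
|\Psi(y)|\leq C\Phi(y)\quad\mbox{ and }\quad\epsilon\Psi(y)\geq c\,\Phi(y)-o(\eta)\qquad\mbox{ for }y\in\overline\Omega,
\end{equation}
with $c>0$. The first inequality follows from the second expression in \eqref{Psi}. We check the other one in each case.

In case $(a)$, the first expression in \eqref{Psi} gives
$$
\Phi(y)\leq2\int_{\R^{2}}V|z_{y}|^{2}dx+2\|V\|_{L^{\infty}}\|\phi_{y}\|_{2}^{2}\leq C\Psi(y).
$$

In case $(b)$, the operator $H_{V}^{-1}$ is positive, so the second expression gives $\Psi(y)\leq-\Phi(y)$.

In case $(c)$, let $d_{0}=R-|y|$, which tends to infinity by Lemma \ref{trap}. The circle $\{|x-y|=R\}$ contains a point $x_{0}$ with $|x_{0}|=d_{0}$, and $|U_{y}|\geq c$ on $\{|x-x_{0}|<1\}$. Hence, for every $\e>0$ and large $\ell$,
$$
R^{-M}\geq\Phi(y)\geq c\,e^{-\e(d_{0}+1)^{2}}.
$$
It follows that $d_{0}^{2}/\log R\to\infty$. By \eqref{two}, we then have $|U_{y}|^{2}\leq Ch^{2K}=o(\eta)$ on $\{|x|<d_{0}/2\}$. Outside this ball, $\epsilon V=|V|=o(1)$. Therefore $\epsilon\int V|U_{y}|^{2}dx=\Phi(y)+o(\eta)$ and $\|VU_{y}\|_{2}^{2}=o(\eta)$, so that $\epsilon\Psi(y)=\Phi(y)+o(\eta)$. This completes the proof of \eqref{sign}.

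Now consider the continuous function
$$
\mathcal{E}(y)=\epsilon\big(I_{V}(v_{y})-I_{0}(u_{\ell})\big)
$$
on the compact set $\overline\Omega$. By Lemma \ref{trap}, \eqref{energy} and \eqref{sign}, we have $\mathcal{E}(0)=o(\eta)$, while $\mathcal{E}\geq\frac c4\eta$ on $\partial\Omega$ for large $\ell$. So $\mathcal{E}$ attains its minimum at a point $y_{\ell}\in\Omega$. By Lemma \ref{natural}, the function $v_{\ell}:=v_{y_{\ell}}$ solves \eqref{P}.

It remains to describe these solutions. Lemma \ref{trap} gives $R-|y_{\ell}|\to\infty$. By \eqref{energy} and Proposition \ref{ring},
$$
\big\||v_{\ell}|-w(|\cdot-y_{\ell}|-R)\big\|_{2}\leq C\eta^{1/2}+CR^{1/2}\|f_{h}-w\|_{L^{2}(\mu_{h})}\leq CR^{-1/2}.
$$
Finally,
$$
I_{V}(v_{\ell})=I_{0}(u_{\ell})+o(1)=\Big(\frac12-\frac1{p+1}\Big)2\pi R\int f_{h}^{p+1}d\mu_{h}+o(1)=R\Big(\pi\,\frac{p-1}{p+1}\int_{\R}w^{p+1}ds+o(1)\Big).
$$
In particular $I_{V}(v_{\ell})\to\infty$ as $\ell\to\infty$ in $\cN$. Hence infinitely many of the solutions $v_{\ell}$ are nontrivial and distinct, even up to a constant phase.
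\end{proof}

\end{document}
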